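\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Almost universality without modular forms]
{The almost universality of
$\lfloor x^2/m\rfloor+\lfloor y^2/m\rfloor+\lfloor z^2/m\rfloor$
without modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhi conjectured that $\lfloor x^2/m\rfloor+\lfloor y^2/m\rfloor+\lfloor z^2/m\rfloor$
takes every nonnegative integer value when $m\ge3$. Wu, Ni and Pan proved that it
takes every sufficiently large value, using modular forms of weight $3/2$ and
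Duke's estimate for their coefficients.

We prove their theorem by counting words in four reflections of $3$-space, following
Linnik. The only tools beyond elementary number theory are Gauss's count of sums of
three squares and Siegel's bound for class numbers. We also shorten the proof of
their second theorem, on pairwise coprime denominators.
\end{abstract}

\maketitle

\section{Introduction}

By the Gauss--Legendre theorem, the integers $4n+1$ and $8n+3$ are sums of three
squares for every $n\ge0$. Dividing by $4$ and by $8$, we see that
\[
\F_m(x,y,z):=\Big\lfloor\frac{x^2}m\Big\rfloor+\Big\lfloor\frac{y^2}m\Big\rfloor
+\Big\lfloor\frac{z^2}m\Big\rfloor\qquad(x,y,z\in\Z)
\]
takes every value $n\ge0$ when $m=4$ or $8$. Farhi \cite{F13,F14} expected that
these two denominators are not special.

\begin{conjecture}
If $m\ge3$, then $\F_m$ represents all nonnegative integers.
\end{conjecture}

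The following cases have been settled:
\begin{itemize}
\item $m=4,8$ (Farhi \cite{F13});
\item $m=3$ (Mezroui, Azizi and Ziane \cite{MAZ}, and Farhi \cite{F14});
\item $m=7,9,20,24,40,104,120$ (Holdum, Klausen and Rasmussen \cite{HKR});
\item $m=5,6,15$ (Sun \cite{Sun}).
\end{itemize}
Sun \cite{Sun} extended the conjecture to three denominators $a,b,c$, with
$(1,1,1)$ and $(2,2,2)$ as the only exceptions.

Call an integer-valued function \emph{almost universal} if it misses only finitely
many positive integers. Wu, Ni and Pan \cite{WNP} obtained the two results below.
The first is their main theorem and our main subject.

\begin{theorem}\label{main}
The function $\F_m$ is almost universal for every integer $m\ge3$.
\end{theorem}

\begin{theorem}\label{second}
If $a,b,c\ge5$ are pairwise coprime integers, then
$\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$ is almost universal.
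\end{theorem}

Their method splits the theta series of a lattice coset into three parts. The
Eisenstein part is evaluated by Shimura's mass formula and bounded below by
Siegel's theorem. The unary theta part is avoided by a case analysis. The
remaining cusp form is controlled by Duke's theorem \cite{Du}.

Of all this, our proof of Theorem \ref{main} keeps only Siegel's theorem, and so
it is ineffective, like theirs. We have to write some $N=mn+r$ as a sum of three
squares whose residues modulo $m$ add up to $r$. The point is that $r$ can be
chosen so that $N\equiv2\pmod3$. Then four reflections move the representations of
$N$ along paths. If no representation had the desired residues, the paths would
have to avoid certain patterns. Too many of them would then begin alike, and this
contradicts a divisor bound.

This is a qualitative form of Linnik's ergodic method \cite{Li}. The closest
account is that of Ellenberg, Michel and Venkatesh \cite{EMV}, who use the prime
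$5$ and expander graphs to prove equidistribution for squarefree $N$; see also
\cite{Wi} for a treatment by entropy. Lemmas \ref{walk} and \ref{pairs} are
versions of the shadowing lemma and of Linnik's basic lemma in \cite{EMV}.
Lemma \ref{trans} is an instance of Eichler's strong approximation theorem, and
Proposition \ref{lift} is a statement of the type proved by Linnik and Malyshev.
We claim no novelty for these statements, but we prove all of them directly, with
no use of spectral gaps or ergodic theory.

Section 2 contains the three lemmas, and Theorem \ref{main} is proved in Section 3.
Section 4 is an independent supplement which proves Theorem \ref{second}. There we
do rely on Duke's estimate, through \cite{DSP}, and the gain is only that lattice
cosets and nearly all of the case analysis disappear.

\section{Preliminaries}

The \emph{norm} of a vector $v$ is $|v|^2=v\cdot v$. Let $\HH(N)$ be the set of
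primitive vectors of norm $N$ in $\Z^3$. Call a positive integer $N$
\emph{admissible} if $N\not\equiv0,4,7\pmod8$. Gauss proved that $\HH(N)$ is then
nonempty, and that for $N>3$ its size is $12h(-4N)$ if $N\equiv1,2\pmod4$ and
$24h(-N)$ if $N\equiv3\pmod8$, where $h$ is the class number of primitive binary
forms (see \cite[Chapter 4]{Gr}). Siegel's theorem \cite{Si} therefore gives
\begin{equation}\label{siegel}
\#\HH(N)\gg_\ve N^{1/2-\ve}\qquad(N\text{ admissible},\ \ve>0).
\end{equation}

\subsection{Four Reflections}

We call the vectors
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1)
\]
\emph{letters}. Distinct letters have inner product $-1$ and are linearly
independent modulo $3$. Each letter $\pi$ defines a reflection
\[
\sigma_\pi(v)=v-\tfrac23(v\cdot\pi)\pi.
\]
A \emph{word} is a string $w=\pi_1\cdots\pi_k$ of letters in which neighbours are
distinct. Put $\sigma_w=\sigma_{\pi_k}\cdots\sigma_{\pi_1}$. These maps, with the
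identity for the empty word, form a group $G$.

A vector $v\in\Z^3$ \emph{admits} $w$ if
$\sigma_{\pi_i}\cdots\sigma_{\pi_1}v\in\Z^3$ for all $i\le k$. Thus $v$ admits the
letter $\pi$ exactly when $3\mid v\cdot\pi$. In that case
$\sigma_\pi v\equiv v\pmod2$, and $\sigma_\pi v$ is primitive if $v$ is primitive
and $3\nmid|v|^2$.

\begin{lemma}\label{walk}
Let $k\ge1$.

{\rm(i)} If $|v|^2\equiv2\pmod3$, then $v$ admits exactly two words of length $k$,
and their first letters differ.

{\rm(ii)} For each word $w=\pi_1\cdots\pi_k$ there is $\xi_w\in\Z^3$ with
$\xi_w\equiv\pm\pi_1\pmod3$ such that $3^k\mid\xi_w\cdot v$ whenever $v$ admits $w$.

{\rm(iii)} If $v$ and $v'$ admit the same word of length $k$, then
$3^k\mid|v\times v'|^2$.
\end{lemma}

\begin{proof}
(i) Up to order, $v\equiv(\pm1,\pm1,0)\pmod3$, so $v$ admits exactly two letters.
If $\pi$ is one of them, then $\sigma_\pi v$ admits $\pi$ and exactly one other
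letter. Hence the word continues uniquely.

(ii) View letters as columns. Then $3\sigma_\pi\equiv\pi\pi^t\pmod3$, so
$3^k\sigma_w\equiv\pm\pi_k\pi_1^t\pmod3$. Take for $\xi_w$ the first row of
$3^k\sigma_w$.

(iii) This row $\xi=\xi_w$ has norm $9^k$, and
\[
\xi\times(v\times v')=(\xi\cdot v')v-(\xi\cdot v)v'\equiv0\pmod{3^k}.
\]
As $\xi\not\equiv0\pmod3$, the vector $v\times v'$ is a multiple of $\xi$ modulo
$3^k$.
\end{proof}

\subsection{Spheres Modulo $M$}

\begin{lemma}\label{trans}
If $M\ge1$ and $\gcd(M,6r)=1$, then $G$ acts transitively on
$\{x\in(\Z/M\Z)^3:|x|^2=r\}$.
\end{lemma}

\begin{proof}
Identify vectors with pure quaternions and put $R_\gamma(v)=\gamma v\gamma^{-1}$.
Then $R_\pi=-\sigma_\pi$ for every letter $\pi$.

Let $\gamma\in\Z[i,j,k]$ have norm $3^e$. We claim that $R_\gamma^2\in G$. If
$e\ge1$, then either none or three of the coordinates of $\gamma$ are prime to
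$3$. So modulo $3$ it is zero or a unit $\pm1,\pm i,\pm j,\pm k$ times a letter.
Since $\pi^2=-3$, some letter $\pi$ satisfies $\gamma\pi\equiv0\pmod3$, and
$\gamma=(-\gamma\pi/3)\pi$. By induction $\gamma$ is a unit times a product of
letters. Hence $R_\gamma=\Delta g$, where $g\in G$ and $\Delta$ is a diagonal
matrix with entries $\pm1$. As $\Delta$ permutes the letters up to sign,
$R_\gamma^2=(\Delta g\Delta)g\in G$.

Let $T>M$ be a power of $3$. The integer $M(2T-M)$ is $1$ modulo $4$, so it is the
norm of a primitive vector $a$. Then $\gamma=(T-M)+a$ has norm $T^2$. Modulo $M$
we have $a^2\equiv0$, and therefore
\[
\gamma^{2t}\equiv T^{2t}(1+2tT^{-1}a)\qquad(t\ge1).
\]
So for every $s$, some element of $G$ acts modulo $M$ as $R_{1+sa}$. This remains
true if we change the sign of a coordinate of $a$.

Let $\ell$ be a prime factor of $M$, and let $q$ be its exact power in $M$. Choose
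a coordinate $a_\nu$ of $a$ that is prime to $\ell$, and change its sign to get
$a'$. Modulo $q$, the quaternions $E=a$ and $F=a'/(4a_\nu^2)$ satisfy
\[
E^2=F^2=0,\qquad EF+FE=1.
\]
Thus $EF,E,F,FE$ multiply like the matrix units $e_{11},e_{12},e_{21},e_{22}$.
They identify the quaternions modulo $q$ with $M_2(\Z/q\Z)$, and the pure ones of
norm $r$ with the matrices of trace $0$ and determinant $r$. The elementary
matrices $1+sE$ and $1+sF$ generate $SL_2(\Z/q\Z)$, and taking $s$ divisible by
$M/q$ makes them act trivially modulo $M/q$.

It remains to see that any two such matrices are conjugate under $SL_2(\Z/q\Z)$.
Let $A$ be one of them. The binary form $x\mapsto\det(x,Ax)$ has unit discriminant
$-4r$, so it takes the value $1$ at some $x$. In the basis $x,Ax$ the matrix $A$
becomes $\left(\begin{smallmatrix}0&-r\\1&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{Pairs of Representations}

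Let $\tau$ be the divisor function. We use the bound $\tau(B)\ll_\ve B^\ve$ and
the elementary fact that a congruence $\nu^2\equiv A\pmod B$ has at most
$2\tau(B)\gcd(A,B)^{1/2}$ solutions.

\begin{lemma}\label{pairs}
Let $3\nmid N$ and let $q$ be a power of $3$. The number of pairs
$v,v'\in\HH(N)$ with $v'\ne\pm v$ and $q\mid|v\times v'|^2$ is
$O_\ve(N^{1+\ve}/q)$.
\end{lemma}

\begin{proof}
Fix $e=v\cdot v'$, so that $|e|<N$. Write $v\times v'=db$ with $d\ge1$ and $b$
primitive. Then $B=|b|^2$ equals $(N^2-e^2)/d^2$. Complete $b$ to a basis $b,c$ of
$v^\perp\cap\Z^3$ such that $b\times c=v$ and $\nu=b\cdot c$ lies in $[0,B)$. Since
$Nv'=ev+db\times v$, the data $d,b,c$ determine $v$ and $v'$.

We have $B|c|^2-\nu^2=N$, so $d$ and $\nu$ determine the Gram matrix of $b,c$.
Moreover $\nu^2\equiv-N\pmod B$ and $\gcd(B,N)\le\gcd(e,N)^2$. Hence there are
$O_\ve(N^\ve\gcd(e,N))$ possible pairs $d,\nu$.

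Next we show that at most $48\tau(N)$ pairs $b,c$ with primitive cross product
share a Gram matrix. Fix one such pair, put $v=b\times c$ and $\Lambda=\Z b+\Z c$,
and choose $x\in\Z^3$ with $x\cdot v=1$. Then $\Z^3=\Lambda+\Z x$. The projection
$y=x-v/N$ lies in the dual $\Lambda^*$ of $\Lambda$ in its plane, and
$|y|^2\equiv-1/N\pmod1$. As $v$ is primitive, $y$ has order $N$ modulo $\Lambda$,
so it generates the group $\Lambda^*/\Lambda$ of order $N$.

Any other such pair is carried to $b,c$ by a rotation $R$, which determines the
pair. The same reasoning gives
\[
R\Z^3=\Lambda+\Z(y_1+v/N),\qquad y_1\in\Lambda^*,\quad|y_1|^2\equiv-1/N\pmod1.
\]
Thus $y_1\equiv ty\pmod\Lambda$ with $t^2\equiv1\pmod N$. This leaves at most
$2\tau(N)$ lattices $R\Z^3$, and each comes from at most $24$ rotations.

So each $e$ contributes $O_\ve(N^\ve\gcd(e,N))$ pairs. Finally,
$q\mid(N-e)(N+e)$ and $3\nmid N$ force $e=\pm(N-qs)$ with $1\le s<2N/q$. Then
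$\gcd(e,N)=\gcd(s,N)$, and $\sum_{s\le Y}\gcd(s,N)\le Y\tau(N)$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{lift}
Let $m\ge1$ with $4\nmid m$, and let $u\in\Z^3$ be such that no prime $\ell\ge5$
divides both $m$ and $|u|^2$. Let $N$ be admissible, with
\[
N\equiv2\pmod3,\qquad N\equiv|u|^2\pmod m,
\]
and with $N\equiv|u|^2\pmod4$ if $m$ is even. If $N$ is sufficiently large in terms
of $m$ and $u$, then some $v\in\HH(N)$ satisfies $v_i^2\equiv u_i^2\pmod m$ for
$i=1,2,3$.
\end{proposition}

\begin{proof}
We may assume that $3\mid m$. Otherwise, change $u$ modulo $2m$ to make
$u\equiv(1,1,0)\pmod3$, and replace $m$ by $3m$. Write $m=3^jM$ or $m=2\cdot3^jM$
with $\gcd(M,6)=1$, and put
\[
X=\{x\in(\Z/M\Z)^3:|x|^2=|u|^2\}.
\]
Let $S=\HH(N)$ if $m$ is odd, and $S=\{v\in\HH(N):v\equiv u\pmod2\}$ if $m$ is
even. The norm modulo $4$ fixes the number of odd coordinates, so
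$\#S\ge\#\HH(N)/3$. If $v\in S$ admits $w$, then $\sigma_wv\in S$. Suppose that no
$v\in S$ has the required property.

\medskip
{\it Step} 1. {\it One word is forbidden at one residue.}

Let $w_1,w_2$ be the two words of length $j$ admitted by $u$. Put
$u'=\sigma_{w_1}u$, and let $W$ be $w_1$ read backwards followed by $w_2$. We claim
that no $v'\in S$ with $v'\equiv u'\pmod M$ admits $W$.

If one did, the vector $v\in S$ reached halfway along $W$ would admit $w_1$ and
$w_2$, and would satisfy $v\equiv u\pmod M$. By Lemma \ref{walk}, both $u$ and $v$
are orthogonal modulo $3^j$ to $\xi_{w_1}$ and $\xi_{w_2}$, which are independent
modulo $3$. Hence $v\equiv\lambda u\pmod{3^j}$, and comparing norms gives
$\lambda\equiv\pm1$. So $v_i^2\equiv u_i^2\pmod m$ for all $i$, contrary to our
supposition.

\medskip
{\it Step} 2. {\it Some word is forbidden in every position.}

Let $x\in X$ and let $\pi$ be a letter. By Lemma \ref{trans} there is a word $w$
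with $\sigma_wx\equiv u'\pmod M$. Let $D$ be the order of $GL_3(\Z/M\Z)$. As there
are four letters, we can choose $\beta,\alpha,\beta',\alpha'$ in turn so that
$\alpha\ne\pi$ and
\[
(\alpha\beta)^D\,w\,(\alpha'\beta')^D\,W
\]
is a word. The two $D$-th powers act trivially modulo $M$. By Step 1, no $v\in S$
with residue $x$ admits this word. By appending letters, we give all these words
the same length $L$, which is independent of $N$.

\medskip
{\it Step} 3. {\it Counting.}

Consider the words of length $kL$ admitted by elements of $S$ with a given residue
modulo $M$, and cut them into blocks of length $L$. At the end of a block, the
current residue and the last letter are determined by the blocks so far. By Step 2,
at most $3^L-1$ of the $3^L$ possible next blocks occur. Summing over the initial
residue, we find that the elements of $S$ admit altogether
\[
O\big((3^L-1)^k\big)=O(q^{1-\eta})
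\]
words of length $kL$, where $q=3^{kL}$ and $\eta>0$ depends only on $L$.

Each $v\in S$ admits such a word. By the Cauchy--Schwarz inequality,
$\gg(\#S)^2/q^{1-\eta}$ ordered pairs of elements of $S$ admit a common one.
Lemmas \ref{walk}(iii) and \ref{pairs} now give
\[
(\#S)^2\ll_\ve q^{1-\eta}\Big(\#S+\frac{N^{1+\ve}}q\Big).
\]
Choose $k$ with $N^{1/3}\le q<3^LN^{1/3}$. Then
$\#S\ll_\ve N^{1/3}+N^{1/2-\eta/6+\ve}$, which contradicts \eqref{siegel} for large
$N$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\rho(v)$ be the sum of the least nonnegative residues of $v_1^2,v_2^2,v_3^2$
modulo $m$. Then $\rho(v)\equiv|v|^2\pmod m$, and $\F_m(v)=n$ means that
$|v|^2=mn+\rho(v)$. So it suffices to choose $u$, from a finite set depending only
on $m$, such that Proposition \ref{lift} applies to $N=mn+\rho(u)$.

\medskip
{\it Case} 1. $m\ge7$ is odd.

We take $r=\rho(u)$ from the following table, which ensures $N\equiv2\pmod3$.
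\[
\begin{array}{c|c|c|c|c}
mn\bmod3&0&2&1\ \ (5\nmid m)&1\ \ (5\mid m)\\ \hline
r&2,\ 8&3,\ 9&4,\ 10&1,\ 4,\ 16
\end{array}
\]
All these values of $\rho$ occur. Those up to $9$ are sums of three of $0,1,4$. In
the last two columns $3\nmid m$. In the third we use $10=9+1+0$ if $m\ge11$, and
$10=4+4+2$ if $m=7$. In the fourth we have $m\ge25$ and use $16+0+0$. In no case
does a prime $\ell\ge5$ divide both $m$ and $r$.

Of two integers differing by $6$, at least one is admissible. The same holds for
the three integers $mn+1$, $mn+4$, $mn+16$. So each column contains a suitable $r$.

\medskip
{\it Case} 2. $m=2h$ with $h\ge3$ odd.

Let $n'$ be the even member of $\{n,n+1\}$. The vectors $(1,0,0)$, $(1,0,1)$,
$(1,2,1)$ have norms $1,2,6$, so one of them, say $d$, makes $N=mn'+|d|^2$
congruent to $2$ modulo $3$. This $N$ is admissible, because $N\equiv|d|^2\pmod4$.
If $h=3$ then $d=(1,0,1)$, so we always have $d_i^2<h$.

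If $n$ is even, take $u=d$. If $n$ is odd, take $u=d+(h,h,0)$; a similar shift is
used in \cite{WNP}. Since $(d_i+h)^2\equiv d_i^2+h\pmod m$, we then have
$\rho(u)=|d|^2+m$. Also $|u|^2\equiv|d|^2\pmod4$, as the first two coordinates
merely exchange their parities. In both cases $N=mn+\rho(u)$, and all hypotheses
of Proposition \ref{lift} hold.

\medskip
{\it Case} 3. $4\mid m$, or $m\in\{3,5\}$.

Since $\F_{4m}(2v)=\F_m(v)$, only $m=3,4,5,8$ remain. These cases are known
\cite{F13,F14,MAZ,Sun}, and we recall the short arguments. For $m=4$ and $m=8$,
any vector of norm $4n+1$, respectively $8n+3$, will do. For $m=3$, some $3n+r$
with $r\in\{1,2,3\}$ is admissible, and every $v\in\HH(3n+r)$ has $\rho(v)=r$.

For $m=5$, some $5n+5+r$ with $r\in\{0,1,4\}$ is admissible. Take a primitive
vector $(x,y,z)$ of this norm. After reordering, $x^2\equiv r\pmod5$, and
$y^2+z^2$ is a positive multiple of $5$. Replacing each Gaussian prime factor
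$2-i$ of $y+zi$ by $2+i$ preserves the norm and makes $5\nmid yz$. Then
$\rho(x,y,z)=r+1+4$, as required. \qed

\section{Proof of Theorem \ref{second}}

We use the following known facts about a positive definite integral ternary form
$f$.
\begin{enumerate}
\item[(A)] Every sufficiently large integer that is primitively represented by the
spinor genus of $f$ is represented by $f$ (Duke and Schulze-Pillot \cite{DSP}).
\item[(B)] Suppose that $N$ is primitively represented by $f$ over every $\Z_p$,
but not by the spinor genus of $f$. Then, for every $p$, the spinor norms of the
proper automorphs of $f$ over $\Z_p$ are norms from $\Q_p(\sqrt{-N\det f})$
(see \cite{Kn,EHH}).
\item[(C)] These spinor norms include all $p$-adic units if $p$ is odd and $f$ has
a Jordan component of rank at least $2$, or if $p=2$ and $f$ is unimodular over
$\Z_2$ (see \cite[92:5 and 93:20]{OM}).
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{second}.}
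We may assume that $b$ and $c$ are odd. For $b_0,c_0\in\{1,4\}$, put
\[
f=bcx^2+cay^2+abz^2,\qquad N=abcn+bc+cab_0+abc_0.
\]
By coprimality, an integral solution of $f=N$ automatically has
$x^2\equiv1\pmod a$, $y^2\equiv b_0\pmod b$ and $z^2\equiv c_0\pmod c$. It thus
gives the desired representation of $n$.

For odd $p$ the equation $f=N$ has a primitive solution over $\Z_p$. If
$p\nmid abc$, this is because $f$ is unimodular. If $p\mid a$, then $N/(bc)$ is the
square of a unit, and similarly if $p\mid b$ or $p\mid c$. Over $\Z_2$ the equation
reads
\[
x^2=1+at,\qquad t=n-\frac{y^2-b_0}b-\frac{z^2-c_0}c,
\]
so it has a primitive solution as soon as we can make $8\mid at$.

The determinant of $f$ is a square, and for odd $p$ two of its coefficients have
the same $p$-adic order. By (A), (B) and (C), a large $N$ with primitive solutions
over all $\Z_p$ can fail to be represented only if $\Q(\sqrt{-N})$ is unramified at
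every odd prime, and also at $2$ when $a$ is odd.

\medskip
{\it Case} 1. $a$ is odd.

As $y$ and $b_0$ vary, $y^2-b_0$ takes the five values $0,3,4,5,7$ modulo $8$, and
so does $z^2-c_0$. Any two five-element subsets of $\Z/8\Z$ have sum $\Z/8\Z$, so
we can make $8\mid t$. Since $\Q(\sqrt{-N})$ ramifies at some prime, $N$ is
represented when $n$ is large.

\medskip
{\it Case} 2. $a$ is even.

Modulo $4$, the term $(y^2-b_0)/b$ takes the values $0,1$ for one choice of $b_0$,
and $0,-1$ for the other. The same is true of $(z^2-c_0)/c$. We can make $4\mid t$
by choosing equal signs if $n$ is even, and opposite signs if $n$ is odd. So two
pairs $(b_0,c_0)$ are available. They give distinct odd values of $N$ whose
difference is bounded. For large $n$ one of these values is not a square. Then
$\Q(\sqrt{-N})$ ramifies at an odd prime, and this $N$ is represented. \qed

\end{document}
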